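\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbf{R}}
\def\B{\mathbf{B}}
\def\D{\mathbf{D}}
\def\E{\mathbb{E}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\AC{\mathcal{A}}
\def\BC{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\FC{\mathcal{F}}
\def\KC{\mathcal{K}}
\def\LC{\mathcal{L}}
\def\PC{\mathcal{P}}
\def\UC{\mathcal{U}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\om{\omega}
\def\pa{\partial}
\def\ep{\epsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{condS}{Condition (S)}
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large \bf The $1/N$-Nash Property of Mean Field Games:}
\smallskip
\centerline{\Large \bf a Short Proof and a Correction}
\bigskip
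\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a corrected form of the theorem of Kolokoltsov, Li and Yang on mean field games with generators of L\'evy-Khintchine type. Existence of a solution is proved under the original hypotheses. The assertion that solutions yield $1/N$-Nash equilibria is false under those hypotheses, as we show by an example. We prove it under one more condition on the linear uncontrolled equation, and verify this condition for the stable-like processes, diffusions and L\'evy processes to which the theorem was applied. The proof rests on Gronwall's lemma and Lindeberg's replacement argument. It uses no derivatives of the nonlinear evolution and no generators on spaces of measures.
\end{abstract}

\section{Introduction}

\subsection{Main objectives}

Mean field games (MFG), introduced in \cite{LL} and \cite{HMC}, replace a game of many similar players by a control problem for one player, whose environment is a flow of probability laws. Kolokoltsov, Li and Yang \cite{KLY} studied players who control the drift of a L\'evy-Khintchine type process, all of whose coefficients may depend on the empirical measure. Their main result, Theorem 9.2, has two parts: (i) the MFG consistency equation has a solution; (ii) the resulting feedback is a perfect $\ep$-equilibrium of the $N$-player game, with $\ep$ of order $1/N$.

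Our aim is a short, self-contained proof. We prove (i) under the original hypotheses. \emph{We do not prove (ii) as stated, because it is false}: in Section \ref{secCounter} all its hypotheses hold and a player gains $N^{-11/12-o(1)}$ by deviating. We prove (ii) under one additional condition, called (S), on the way the linear uncontrolled equation depends on the environment. Condition (S) follows from the original hypotheses if the measure enters only through terms of order at most one. It also holds for nondegenerate diffusions and L\'evy processes whose diffusion matrix depends on the measure. These cases cover the three families for which the smoothing hypothesis is checked in \cite[Proposition 5.1]{KLY}.

The proofs of the rate $1/N$ that we know in such settings differentiate the nonlinear evolution twice in the initial measure, and then compare two generators acting on functionals of measures. We use two elementary facts instead. First, the property of commuting with expectations up to a variance passes from the linear equation to the nonlinear one by Gronwall's lemma. Second, if the players move independently in the environment predicted by the nonlinear equation, then their empirical measure is an unbiased estimate of that prediction. Together these facts give an error $O(\tau/N)$ on a time step of length $\tau$.

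\subsection{The setting and the strategy of the proof}

Let $\B=C_\infty(\R^d)$, $\D=C^2_\infty(\R^d)$, let $\PC$ be the set of probability laws on $\R^d$, and let $\UC$ be a metric space of controls. A \emph{flow} is a weakly continuous curve $m:[0,T]\to\PC$. One player has the generator
\[
A[t,\mu,u]f(x)=(h(t,x,\mu,u),\nabla f(x))+L[t,\mu]f(x),
\]
where
\begin{align*}
L[t,\mu]f(x)={}&\tfrac12(G(t,x,\mu)\nabla,\nabla)f(x)+(b(t,x,\mu),\nabla f(x))\\
&+\int\big(f(x+y)-f(x)-(\nabla f(x),y)\mathbf 1_{|y|\le1}\big)\nu(t,x,\mu,dy).
\end{align*}
The running payoff is $J(t,x,\mu,u)$ and the terminal payoff is $V^T(x)$. For a feedback $\al:[0,T]\times\R^d\to\UC$, a superscript $\al$ means that $u=\al(t,x)$ is substituted. The Hamiltonian is
\begin{equation}\label{H}
H(t,x,p,\mu)=\max_{u\in\UC}\{(h(t,x,\mu,u),p)+J(t,x,\mu,u)\}.
\end{equation}
We work under the following hypotheses.

\medskip
(A1) The quantities $|G|$, $|b|$ and $\int\min(|y|^2,|y|^q)\nu(dy)$ are bounded, for some $q\in(0,2]$. The operators $L[t,\mu]:\D\to\B$ are strongly continuous in $t$. The functions $h,J$ are bounded and continuous, $J\to0$ as $x\to\infty$ uniformly in $u$, and $V^T\in\D$. The first and second variational derivatives of $G,b,\nu,h,J$ in $\mu$ exist and are bounded in $C^2$ and $C^{2\times2}$ respectively, uniformly in all other variables. For $\nu$ these bounds refer to total variation with the weight $\min(1,|y|^2)$.

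(A2) The maximum in \eqref{H} is attained at a unique point $\hat u(t,x,p,\mu)$. It is continuous in $t$ and, for bounded $p$, uniformly Lipschitz in $(x,p,\mu)$.

(A3) For every flow $m$, the operators $L[t,m_t]$ generate a Markov propagator $U^{t,s}[m]$ on the invariant domain $\D$, and
\[
\|U^{t,s}[m]\|_{\D\to\D}\le K,\qquad \|U^{t,s}[m]\|_{\B\to C^1_\infty}\le w(s-t),
\]
with $K$ and $w\in L^1(0,T)$ independent of $m$.

\medskip
Given $m$, let $V=V[m]$ be the solution (see Proposition \ref{propHJB}) of the mild Hamilton-Jacobi-Bellman (HJB) equation
\begin{equation}\label{HJB}
V_t=U^{t,T}[m]V^T+\int_t^TU^{t,r}[m]H(r,\cdot,\nabla V_r,m_r)\,dr,
\end{equation}
and put $\Gamma[m](t,x)=\hat u(t,x,\nabla V_t(x),m_t)$. The \emph{consistency equation} is
\begin{equation}\label{MFG}
\frac d{dt}(f,m_t)=(A^{\Gamma[m]}[t,m_t]f,m_t),\qquad f\in\D,\quad m_0=\mu_0.
\end{equation}
For $\x\in\R^{dN}$ put $\mu_\x=N^{-1}\sum_i\de_{x_i}$. If player $i$ uses the feedback $\al_i$, the $N$-player generator is $\widehat A_t=\sum_iA_i^{\al_i}[t,\mu_\x]$, where $A_i$ acts on the variable $x_i$.

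\medskip
(A4) The eligible strategies form a class $\AC$ of continuous feedbacks that contains all $\Gamma[m]$. For $\al\in\AC$ and every flow $m$, the operators $A^\al[t,m_t]$ generate a Markov propagator $U_\al^{t,s}[m]$ on $\D$, with $\|U_\al^{t,s}[m]\|_{\D\to\D}\le K_\al$. For eligible profiles and all $s,\x$, the forward equation
\begin{equation}\label{forward}
(\varphi,P_t)=\varphi(\x)+\int_s^t(\widehat A_r\varphi,P_r)\,dr,\qquad\varphi\in C^2_\infty(\R^{dN}),
\end{equation}
determines a unique curve of probability laws $P_t$, the laws of the game.

\begin{remark}
These are the hypotheses of \cite[Theorem 9.2]{KLY} and the standing assumptions of that paper, less several that we do not need. Where the text is not explicit we read it as its proofs require: $\Gamma[m]$ is eligible, and the decay of $J$ is uniform in $u$. The weighted norm for $\nu$ is that of \cite[Proposition 4.1]{KLY}. Uniqueness in \eqref{forward} follows by duality whenever $\widehat A_t$ generates a propagator on $C^2_\infty(\R^{dN})$.
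\end{remark}

The proof consists of four tasks.

T1) Control the linear equation, uniformly in the feedback.

T2) Solve \eqref{HJB} and \eqref{MFG}. Continuity of $V[m]$ in $m$ suffices, so no sensitivity analysis of the HJB equation is required.

T3) Show that the limiting payoff commutes with averaging over the initial measure, up to a variance.

T4) Compare the $N$-player payoff with the limiting one, by short steps on which the players are independent.

\subsection{Plan of the paper}

Section \ref{secLinear} carries out T1) and states (S), which is verified for the basic examples in Section \ref{secExamples}. Sections \ref{secHJB}, \ref{secInitial} and \ref{secLLN} carry out T2), T3) and T4). The main theorem follows in Section \ref{secMain}. Section \ref{secCounter}, which the proof does not use, contains the counterexample. Earlier work is discussed in Section \ref{secNotes}.

\subsection{Main notations}

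$C^k_\infty$ is the space of functions whose derivatives up to order $k$ are continuous and vanish at infinity, normed so that $\|f\|_\B\le\|f\|_{C^1_\infty}\le\|f\|_\D$. The space $C^{2\times2}$ consists of the functions of $(x,y)$ with bounded continuous derivatives $\pa_x^a\pa_y^b$, $|a|,|b|\le2$. We write $\|J\|$ for the sum of the bounds on $J$ and its variational derivatives in (A1).

For a finite signed measure, $\|\mu\|$ is its norm in $\D^*$, and $\|\mu\|_*\ge\|\mu\|$ is its norm in $(C^1_\infty)^*$. On $\PC$, the distance $\|\mu-\eta\|$ lies between constant multiples of the bounded Lipschitz distance and of its square. Hence it is complete and metrizes weak convergence.

$\FC$ is the set of flows, with $\|m-m'\|=\sup_t\|m_t-m'_t\|$.

$\BC$ is the space of bounded Borel maps $[0,T]\to\B$, and $\CC=C([0,T],C^1_\infty)$. Both carry the supremum norm. $\LC(\cdot,\cdot)$ denotes a space of bounded operators.

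A \emph{Markov propagator generated by $A_t$ on $\D$} is a strongly continuous family of Markov operators $U^{t,s}$ in $\B$, $t\le s$, that preserve $\D$ and satisfy $U^{t,t}=I$, $U^{t,r}U^{r,s}=U^{t,s}$, $\pa_sU^{t,s}f=U^{t,s}A_sf$ and $\pa_tU^{t,s}f=-A_tU^{t,s}f$ for $f\in\D$. The law $\mu U$ is defined by $(f,\mu U)=(Uf,\mu)$.

We fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and put $\chi_n(x)=\chi(x/n)$. By (A1),
\begin{equation}\label{basic}
\|A^\al[t,\mu]f\|_\B\le C\|f\|_\D,\qquad\|A^\al[t,\mu]\chi_n\|_\B\le Cn^{-\min(q,1)}.
\end{equation}
Constants $C$ never depend on $N$, on initial data or on the deviating strategy $\al$.

\section{Nearly affine maps and linear equations}\label{secLinear}

For a random element $\xi$ of $\PC$ or $\FC$, let $\bar\xi$ be its mean, which lies in the same set, and let $\Var\xi=\E\|\xi-\bar\xi\|^2$.

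\begin{definition}
A map $\Phi$ from $\PC$ or $\FC$ to a Banach space is \emph{nearly affine}, with constant $c$, if it is bounded by $c$, is $c$-Lipschitz, and satisfies
\[
\|\E\Phi(\xi)-\Phi(\bar\xi)\|\le c\Var\xi\qquad\text{for every random }\xi.
\]
\end{definition}

\begin{prop}\label{propAlg}
(i) Sums and products of nearly affine maps are nearly affine. So is the inverse of a nearly affine map whose values are operators with uniformly bounded inverses. The new constants depend only on the old ones and on this bound.

(ii) As functions of $\mu$, the coefficients $G,b,h,J$ and the operators $L[t,\mu]\in\LC(\D,\B)$ are nearly affine, uniformly in the other variables.
\end{prop}

\begin{proof}
(i) The bounds and the Lipschitz estimates are clear. Write $\Phi=\Phi(\xi)$, $\Phi_0=\Phi(\bar\xi)$, $\Phi_1=\Phi-\Phi_0$, and likewise for a second map $\Psi$. Take expectations in
\begin{align*}
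\Phi\Psi-\Phi_0\Psi_0&=\Phi_1\Psi_0+\Phi_0\Psi_1+\Phi_1\Psi_1,\\
\Phi^{-1}-\Phi_0^{-1}&=-\Phi_0^{-1}\Phi_1\Phi_0^{-1}+\Phi_0^{-1}\Phi_1\Phi_0^{-1}\Phi_1\Phi^{-1}.
\end{align*}
The linear terms are $O(\Var\xi)$ by definition, and the quadratic ones by the Lipschitz property.

(ii) For a finite signed measure $\eta$ we have $|(g,\eta)|\le C\|g\|_{C^2}\|\eta\|$. Applying this in each variable gives $|(g,\eta\otimes\eta)|\le C\|g\|_{C^{2\times2}}\|\eta\|^2$. The claim follows from Taylor's formula at $\bar\xi$, whose linear term has mean zero. For $L$, apply this to $L[t,\mu]f(x)$ with $\|f\|_\D\le1$.
\end{proof}

For $\al\in\AC$, $f\in\D$ and $m\in\FC$, define $J^\al[m]\in\BC$, $A^\al[m]f\in\BC$ and $\be^\al[m]\in\LC(\CC,\BC)$ by
\[
J^\al[m]_t=J^\al(t,\cdot,m_t),\qquad(A^\al[m]f)_t=A^\al[t,m_t]f,
\]
\[
(\be^\al[m]v)_t=(h^\al(t,\cdot,m_t),\nabla v_t).
\]
By (ii), all three are nearly affine in $m$, uniformly in $\al$.

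If $A^1_t,A^2_t$ generate $U_1,U_2$ on $\D$, then differentiating $U_2^{t,r}U_1^{r,s}f$ in $r$ gives Duhamel's formula
\begin{equation}\label{Duhamel}
U_2^{t,s}f-U_1^{t,s}f=\int_t^sU_2^{t,r}(A^2_r-A^1_r)U_1^{r,s}f\,dr,\qquad f\in\D.
\end{equation}
Consequently
\begin{equation}\label{Volterra}
\|U_\al^{t,s}[m]f-U_\al^{t,s}[m']f\|_\B\le CK_\al\|f\|_\D\int_t^s\|m_r-m'_r\|\,dr,
\end{equation}
and the same holds for $U$, with $K$ in place of $K_\al$. Introduce the potential operators
\[
(R[m]g)_t=\int_t^TU^{t,r}[m]g_r\,dr,\qquad(R_\al[m]g)_t=\int_t^TU_\al^{t,r}[m]g_r\,dr.
\]
By (A3),
\begin{equation}\label{smooth}
\|(R[m]g)_t\|_{C^1_\infty}\le\int_t^Tw(r-t)\|g_r\|_\B\,dr.
\end{equation}
Give $\CC$ the equivalent norm $\|v\|_\la=\sup_te^{-\la(T-t)}\|v_t\|_{C^1_\infty}$. If $\|g_r\|_\B\le c\|v_r\|_{C^1_\infty}$ for all $r$, then
\begin{equation}\label{contr}
\|R[m]g\|_\la\le c\,\|v\|_\la\int_0^Tw(r)e^{-\la r}dr\le\tfrac12\|v\|_\la
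\end{equation}
once $\la$ is large enough, depending only on $c$ and $w$.

\begin{prop}\label{propR}
(i) For $f\in\D$ and $g\in\BC$, the maps $m\mapsto U^{\cdot,T}[m]f$ and $m\mapsto R[m]g$ are continuous from $\FC$ to $\CC$.

(ii) The operators $I-R[m]\be^\al[m]$ are invertible in $\CC$, uniformly in $m$ and $\al$, and
\begin{equation}\label{resolvent}
R_\al[m]=(I-R[m]\be^\al[m])^{-1}R[m].
\end{equation}
\end{prop}

\begin{proof}
(i) The function $(t,s,m)\mapsto U^{t,s}[m]f$ is continuous in $\B$ by \eqref{Volterra}, and bounded in $\D$. Since $\|f\|^2_{C^1_\infty}\le C\|f\|_\B\|f\|_\D$, it is continuous in $C^1_\infty$. This proves the first claim, and the second for $\D$-valued step functions $g$. Any $g\in\BC$ is the limit in $L^1([0,T],\B)$ of a sequence of such functions that is bounded in $\BC$. By \eqref{smooth} and the integrability of $w$, their potentials converge in $\CC$, uniformly in $m$.

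(ii) Invertibility follows from \eqref{contr}. For a $\D$-valued step function $g$ we have $R_\al g\in\CC$ as in (i), and \eqref{Duhamel} with $U_1=U_\al$, $U_2=U$ gives $R_\al g=Rg+R\be^\al R_\al g$. This is \eqref{resolvent}, which extends to $\BC$ by the same approximation.
\end{proof}

We can now state the additional hypothesis.

\begin{condS}
The map $m\mapsto R[m]\in\LC(\BC,\CC)$ is nearly affine.
\end{condS}

It involves neither the controls, nor the nonlinear equation, nor the $N$-player system. By \eqref{resolvent} and Proposition \ref{propAlg}, it implies that
\begin{equation}\label{Ralpha}
m\mapsto R_\al[m]\in\LC(\BC,\CC)\ \text{ is nearly affine, uniformly in }\al\in\AC.
\end{equation}

\begin{remark}
Bounds of this kind are used without justification in \cite{KLY}. In the proof of Theorem 6.2 there, the derivative of the propagator in a parameter, constructed only on $\D$, is applied to the merely continuous function $H(\cdot,\nabla V)$. In the equation for the second variation (Theorem 7.3), the merely continuous function $(\de A/\de\mu)g$ is paired with an element of $\D^*$.
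\end{remark}

\section{Basic examples}\label{secExamples}

\begin{prop}\label{propEx}
Under (A1) and (A3), condition (S) holds in each of the following cases.

(a) $G$ does not depend on $\mu$, and the bounds on the variational derivatives of $\nu$ hold with the weight $\min(1,|y|)$.

(b) $\nu=0$, and $G$ is uniformly positive definite and uniformly continuous in $x$, uniformly in $(t,\mu)$.

(c) $G,b,\nu$ do not depend on $x$, and $G$ is uniformly positive definite.
\end{prop}

Case (a) includes the stable-like and tempered stable-like processes of \cite{KLY}, where $\mu$ enters through the drift and a finite jump measure, taken with its total variation norm. Cases (b) and (c) include the diffusions and L\'evy processes of \cite[Proposition 5.1]{KLY}.

\begin{proof}
(a) Fix a flow $m^0$ and put $(\be[m]v)_t=(L[t,m_t]-L[t,m^0_t])v_t$. This operator has order one, so the proof of Proposition \ref{propAlg}(ii) shows that it is nearly affine with values in $\LC(\CC,\BC)$. As in Proposition \ref{propR}(ii), $R[m]=(I-R[m^0]\be[m])^{-1}R[m^0]$ with uniformly bounded inverses. Apply Proposition \ref{propAlg}(i).

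(b) We use the following case of \cite[Theorem 2.1]{Kr}. Let $M$ be a uniformly elliptic second order operator in nondivergence form with bounded measurable coefficients, the leading ones being uniformly continuous in $x$, uniformly in $t$. For $1<p<\infty$, the operator $\pa_t+M$ is an isomorphism from $\{v\in W^{1,2}_p((0,T)\times\R^d):v_T=0\}$ onto $L^p((0,T)\times\R^d)$. The norm of its inverse depends only on $d,p,T$, the bounds, the ellipticity constant and the modulus of continuity.

Take $p>d+2$ and $e_y(x)=\exp(-\sqrt{1+|x-y|^2})$. Let $X$ and $Y$ be the Banach spaces with the norms
\[
\|g\|_X=\sup_y\|e_yg\|_{L^p},\qquad\|v\|_Y=\sup_y\|e_yv\|_{W^{1,2}_p},
\]
where $v_T=0$ in $Y$. Then $\BC\subset X$, and by the parabolic Sobolev embedding the norm of $Y$ dominates that of $\CC$. The map $\Lambda[m]=-\pa_t-L[t,m_t]\in\LC(Y,X)$ is nearly affine. Any two weights $e_y$ are comparable, and the operators $e_yL[t,m_t]e_y^{-1}$ satisfy the conditions above uniformly in $y$ and $m$. So $\Lambda[m]$ has a uniformly bounded inverse, which is therefore nearly affine. Finally, $R[m]g=\Lambda[m]^{-1}g$ for $\D$-valued step functions by differentiation in $t$, and for all $g\in\BC$ by approximation.

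(c) For flows $m,m'$, times $t<s$ and $\theta\in[0,1]$, put
\[
M=\int_t^s(L[r,m'_r]-L[r,m_r])\,dr,\qquad U_\theta=\exp\Big(\int_t^sL[r,m_r]\,dr+\theta M\Big).
\]
The operator $U_\theta$ is the convolution with a probability law that has a Gaussian factor of variance $c(s-t)$. Hence $\|U_\theta\|_{\B\to C^k_\infty}\le C_k(s-t)^{-k/2}$. Since $M$ commutes with derivatives, $\|M\|_{C^{k+2}_\infty\to C^k_\infty}\le C_k(s-t)\|m-m'\|$. So $\pa_\theta^jU_\theta=M^jU_\theta$ has norm at most $C(s-t)^{-1/2}\|m-m'\|^j$ from $\B$ to $C^1_\infty$, for $j=1,2$. For $m=\bar\xi$ and $m'=\xi$, we have in the same way $\|(\E M)U_0\|_{\B\to C^1_\infty}\le C(s-t)^{-1/2}\Var\xi$. Apply Taylor's formula in $\theta$ and integrate over $s$.
\end{proof}

\section{The HJB equation and the consistency equation}\label{secHJB}

This section does not use (S). The payoff of a feedback $\al\in\AC$ in a given environment $m$ is
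\begin{equation}\label{payoff}
\begin{split}
v^\al[m]&=U_\al^{\cdot,T}[m]V^T+R_\al[m]J^\al[m]\\
&=V^T+R_\al[m]\big(J^\al[m]+A^\al[m]V^T\big).
\end{split}
\end{equation}

\begin{prop}\label{propHJB}
Equation \eqref{HJB} has a unique solution $V[m]\in\CC$, and it is continuous in $m$. Moreover, $v^\al[m]\le V[m]$ for all $\al\in\AC$, with equality for $\al=\Gamma[m]$.
\end{prop}

\begin{proof}
The function $H$ is continuous, uniformly Lipschitz in $p$, and Lipschitz in $\mu$ for bounded $p$. For $V\in\CC$, the function $H(r,\cdot,\nabla V_r,m_r)$ defines an element of $\BC$. By \eqref{contr}, the right side of \eqref{HJB} is a contraction in $V$, uniformly in $m$. For fixed $V$ it is continuous in $m$ by Proposition \ref{propR}(i). This proves the first assertion.

By \eqref{resolvent}, the function $v=v^\al[m]$ satisfies $v=U^{\cdot,T}V^T+R(\be^\al v+J^\al)$. Subtracting this from \eqref{HJB} gives
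\[
V-v=R\big(\be^\al(V-v)+g\big),\qquad g=H(\nabla V)-\be^\al V-J^\al\ge0.
\]
Hence $V-v=R_\al g\ge0$, and $g=0$ for $\al=\Gamma[m]$.
\end{proof}

\begin{theorem}\label{thExist}
For every $\mu_0\in\PC$, equation \eqref{MFG} has a solution.
\end{theorem}

\begin{proof}
Put $\Psi(m)_t=\mu_0U^{0,t}_{\Gamma[m]}[m]$. A fixed point of $\Psi$ solves \eqref{MFG}. Conversely, a solution $m$ is a fixed point, since $(U^{r,t}_{\Gamma[m]}[m]f,m_r)$ is then constant in $r$. By \eqref{basic}, $\Psi$ takes values in the set $\KC$ of flows with $m_0=\mu_0$ and
\[
\|m_t-m_s\|\le C|t-s|,\qquad(\chi_n,m_t)\ge(\chi_n,\mu_0)-CTn^{-\min(q,1)}
\]
for all $s,t,n$. This set is convex, and it is compact by the theorems of Prokhorov and Arzel\`a-Ascoli.

Let $m^j\to m$ in $\KC$. By Proposition \ref{propHJB} and (A2), the feedbacks $\al_j=\Gamma[m^j]$ converge uniformly to $\al=\Gamma[m]$. For $f\in\D$ and $f_r=U_\al^{r,t}[m]f$, formula \eqref{Duhamel} gives
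\[
|(f,\Psi(m^j)_t-\Psi(m)_t)|\le\int_0^t\|(A^{\al_j}[r,m^j_r]-A^\al[r,m_r])f_r\|_\B\,dr.
\]
The right side tends to zero, because $L$ is Lipschitz in $\mu$, the drifts converge boundedly and locally uniformly in $x$, and $\nabla f_r$ vanishes at infinity. As $\KC$ is compact, $\Psi(m^j)\to\Psi(m)$ in $\FC$. Schauder's theorem gives a fixed point.
\end{proof}

\section{Dependence of the nonlinear evolution on initial data}\label{secInitial}

In this section and the next we assume (S), fix a solution $m^*$ of \eqref{MFG}, and put $\ga=\Gamma[m^*]$. Constants may depend on $K_\ga$. With $\ga$ fixed, all payoffs are linear in $(J,V^T)$, so we normalize $\|J\|+\|V^T\|_\D\le1$.

For $s\in[0,T]$ and $\mu\in\PC$, let $m=m^{s,\mu}$ be the flow defined by
\begin{equation}\label{flow}
m_t=\mu\quad(t\le s),\qquad m_t=\mu U_\ga^{s,t}[m]\quad(t\ge s).
\end{equation}
By \eqref{Volterra}, Picard iteration and Gronwall's lemma, it exists, is unique, and satisfies
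\begin{equation}\label{Lip}
\|m^{s,\mu}-m^{s,\eta}\|\le C\|\mu-\eta\|.
\end{equation}
By uniqueness, restarting at a time $t\ge s$ from $m_t$ does not change the flow on $[t,T]$, and $m^{s,m^*_s}=m^*$ on $[s,T]$. For $\al\in\AC$ put
\[
W_s(x,\mu)=W^\al_s(x,\mu)=v^\al[m^{s,\mu}]_s(x).
\]
This is the payoff of a player who uses $\al$ in an infinite population that starts from $\mu$ and uses $\ga$.

\begin{prop}\label{propW}
For all $\mu,\eta\in\PC$ and every random element $\xi$ of $\PC$,
\begin{align}
\|W_s(\cdot,\mu)-W_s(\cdot,\eta)\|_{C^1_\infty}&\le C\|\mu-\eta\|,\label{W1}\\
|\E W_s(x,\xi)-W_s(x,\bar\xi)|&\le C\,\E\|\xi-\bar\xi\|_*^2.\label{W2}
\end{align}
\end{prop}

\begin{proof}
By \eqref{payoff} and \eqref{Ralpha}, the map $v^\al:\FC\to\CC$ is nearly affine. With \eqref{Lip} this gives \eqref{W1}.

Put $m=m^{s,\xi}$, $m^0=m^{s,\bar\xi}$ and $\sigma^2=\E\|\xi-\bar\xi\|_*^2$. By \eqref{Lip}, $\|m-m^0\|\le C\|\xi-\bar\xi\|_*$, and so $\Var m\le C\sigma^2$. Fix $t\ge s$ and $\|f\|_\D\le1$. By \eqref{Ralpha}, the map
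\[
\Phi(m)=U_\ga^{s,t}[m]f=f+\big(R_\ga[m](\mathbf 1_{[0,t]}A^\ga[m]f)\big)_s
\]
is nearly affine with values in $C^1_\infty$. By \eqref{flow},
\begin{align*}
(f,\bar m_t-m^0_t)={}&\E\big(\Phi(m)-\Phi(m^0),\xi-\bar\xi\big)+\big(\E\Phi(m)-\Phi(\bar m),\bar\xi\big)\\
&+\big(\Phi(\bar m)-\Phi(m^0),\bar\xi\big).
\end{align*}
The first two terms are at most $C\sigma^2$ in absolute value, and the third is estimated by \eqref{Volterra}. Thus
\[
\|\bar m_t-m^0_t\|\le C\sigma^2+C\int_s^t\|\bar m_r-m^0_r\|\,dr.
\]
Since $\bar m=m^0$ on $[0,s]$, Gronwall's lemma gives $\|\bar m-m^0\|\le C\sigma^2$. Both $\E v^\al[m]-v^\al[\bar m]$ and $v^\al[\bar m]-v^\al[m^0]$ are therefore $O(\sigma^2)$, which proves \eqref{W2}.
\end{proof}

\section{Convergence of the $N$-player payoffs}\label{secLLN}

Let player $1$ use $\al$ and the others use $\ga$. If the game starts from $\x$ at time $s$, the payoff of player $1$ is
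\[
\Pi_s^\al(\x)=\int_s^T\!\!\int J^\al(r,y_1,\mu_\y)\,P_r(d\y)\,dr+\int V^T(y_1)\,P_T(d\y),
\]
with $P_r$ given by \eqref{forward}.

We approximate the game by \emph{independent steps}. Such a step on $[s,t]$, starting from $\x$, is defined as follows. Compute the prediction $m=m^{s,\mu_\x}$. Let the players move independently from the points $x_i$, the first with the propagator $U_\al[m]$ and the others with $U_\ga[m]$. Denote their positions by $Y(r)=(Y_1(r),\dots,Y_N(r))$.

Put $\tau=t-s$ and $\rho(x,y)=\min(1,|x-y|)$. Choose $g\in\D$ with $g(0)=1$ and $1-g(y)\ge c\rho(0,y)^2$, and apply \eqref{basic} to $g(\cdot-x_i)$. Since also $\|\de_x-\de_y\|_*\le C\rho(x,y)$, we obtain for $r\in[s,t]$
\begin{equation}\label{small}
\E\|\de_{Y_i(r)}-\de_{x_i}\|_*^2\le C\,\E\rho(Y_i(r),x_i)^2\le C\tau,\qquad\|\E\de_{Y_i(r)}-\de_{x_i}\|\le C\tau.
\end{equation}

\begin{prop}\label{propStep}
For an independent step on $[s,t]$,
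\[
\Big|\E\Big[\int_s^tJ^\al(r,Y_1(r),m_r)\,dr+W_t(Y_1(t),\mu_{Y(t)})\Big]-W_s(x_1,\mu_\x)\Big|\le\frac{C\tau}N.
\]
\end{prop}

\begin{proof}
Write $Y_i=Y_i(t)$. If $\mu_{Y}$ is replaced by $m_t$, the left side vanishes, by \eqref{payoff} and the propagator property. So we must show that
\begin{equation}\label{goal}
|\E W_t(Y_1,\mu_Y)-\E W_t(Y_1,m_t)|\le C\tau/N.
\end{equation}
Put $\eta_i=\de_{x_i}U_\ga^{s,t}[m]$. For $i\ge2$ this is the law of $Y_i$, and by \eqref{flow}
\[
m_t=\frac1N\sum_{i=1}^N\eta_i.
\]
In $\mu_Y$, replace $\de_{Y_i}$ by its mean $\eta_i$ for $i=2,\dots,N$ in turn. Conditioning on the other players and using \eqref{W2} and \eqref{small}, we see that each replacement changes $\E W_t(Y_1,\cdot)$ by at most $C\tau/N^2$. So, at a total cost $C\tau/N$, we replace $\mu_Y$ by the probability law
\[
\zeta=m_t+(\de_{Y_1}-\eta_1)/N.
\]
It remains to estimate $\E F(Y_1)$ for the random function $F=W_t(\cdot,\zeta)-W_t(\cdot,m_t)$. As in \eqref{small}, $\|\eta_1-\de_{x_1}\|\le C\tau$. Hence \eqref{W1} gives $\|F\|_{C^1_\infty}\le C(\rho(Y_1,x_1)+\tau)/N$, and so
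\[
\E|F(Y_1)-F(x_1)|\le C\tau/N.
\]
Finally, by \eqref{W2}, \eqref{W1} and \eqref{small},
\[
|\E F(x_1)|\le C\,\E\|\zeta-\bar\zeta\|_*^2+C\|\bar\zeta-m_t\|\le C\tau/N^2+C\tau/N.
\]
This proves \eqref{goal}.
\end{proof}

\begin{theorem}\label{thLLN}
For all $N$, $s$, $\x$ and $\al\in\AC$,
\[
|\Pi_s^\al(\x)-W^\al_s(x_1,\mu_\x)|\le C/N.
\]
\end{theorem}

\begin{proof}
Divide $[s,T]$ into intervals of length $\tau$ and perform an independent step on each, starting from the positions just reached. Let $Y(r)$ be the resulting process, $P^\tau_r$ its law, and $m_r$ the current, now random, prediction. Summing the estimates of Proposition \ref{propStep} and using $W_T=V^T$, we get
\begin{equation}\label{scheme}
\Big|\E\Big[\int_s^TJ^\al(r,Y_1(r),m_r)\,dr+V^T(Y_1(T))\Big]-W_s(x_1,\mu_\x)\Big|\le\frac CN,
\end{equation}
with $C$ independent of $\tau$.

Now let $\tau\to0$ with $N$ fixed. For $\varphi\in C^2_\infty(\R^{dN})$,
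\[
(\varphi,P^\tau_t)=\varphi(\x)+\int_s^t\E\sum_iA_i^{\al_i}[r,m_r]\varphi(Y(r))\,dr.
\]
This holds for products of functions from $\D$ by independence within each step, and in general by density. By \eqref{basic}, the curves $P^\tau$ are uniformly tight and equicontinuous. By \eqref{basic} and \eqref{small}, $\E\|m_r-\mu_{Y(r)}\|\le C\sqrt\tau$. Since $A$ and $J$ are Lipschitz in the measure, we may replace $m_r$ by $\mu_{Y(r)}$ here and in \eqref{scheme}, with errors that vanish as $\tau\to0$. The functions $\widehat A_r\varphi$ are bounded and continuous, so every limit point of $P^\tau$ solves \eqref{forward}. By (A4), $P^\tau\to P$. Hence the expectation in \eqref{scheme} tends to $\Pi_s^\al(\x)$.
\end{proof}

\section{The mean field feedback as an $\ep$-equilibrium}\label{secMain}

A profile is an \emph{$\ep$-equilibrium} if no player can gain more than $\ep$ by switching alone to another eligible strategy. Our main result is the following.

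\begin{theorem}\label{thMain}
Assume (A1)--(A4).

(i) For every $\mu_0\in\PC$, the consistency equation \eqref{MFG} has a solution.

(ii) Assume also (S), for instance one of the cases of Proposition \ref{propEx}. Let $m^*$ be any solution of \eqref{MFG} and $\ga=\Gamma[m^*]$. For all $N$, $s\in[0,T]$ and $\x\in\R^{dN}$, the profile $(\ga,\dots,\ga)$ is an $\ep$-equilibrium of the $N$-player game started from $\x$ at time $s$, with
\[
\ep=C\,(\|J\|+\|V^T\|_\D)\Big(\frac1N+\|\mu_\x-m^*_s\|\Big).
\]
The constant $C$ depends only on $d$, $T$, $w$, $K_\ga$, the bounds on $G,b,\nu,h$ in (A1), and the constant in (S). In particular, $\ep=O(1/N)$ in every subgame with $\|\mu_\x-m^*_s\|\le\kappa_1/N$.
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{thExist}. For (ii), by symmetry it suffices to consider player $1$. We have $W_s^\al(\cdot,m_s^*)=v^\al[m^*]_s$. So Theorem \ref{thLLN} and \eqref{W1} give, for a suitable $C$ and all $\al\in\AC$,
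\[
|\Pi_s^\al(\x)-v^\al[m^*]_s(x_1)|\le\ep/2.
\]
By Proposition \ref{propHJB}, $v^\al[m^*]\le v^\ga[m^*]$. Hence $\Pi^\al_s(\x)\le\Pi^\ga_s(\x)+\ep$.
\end{proof}

\begin{remark}
The last sentence of the theorem is how we understand the word \emph{perfect} in \cite{KLY}. Closeness to $m^*_s$ has to be required when the subgame starts, because $\ga$ is computed for the environment $m^*$. No moment of $\mu_0$ and no convergence of the deviating player's starting point are needed.
\end{remark}

\section{A counterexample without condition (S)}\label{secCounter}

Compensated jumps of size $\ell$ act on $\ell$-periodic functions as a drift of order $1/\ell$. If their rates depend on the empirical measure, the position of a player modulo $\ell$ records the fluctuations of that measure, and the player can bet on them.

\begin{theorem}\label{thCounter}
There is a model with $d=2$, $T=2$ and $\mu_0=\de_0$ that satisfies (A1)--(A4) and the hypotheses of \cite[Theorem 9.2]{KLY}, and has the following property. Let $N=8^k$ players start at the origin and use the mean field feedback. For large $k$, one of them can gain at least $c_0k^{-5}N^{-11/12}$, where $c_0>0$, by switching to a feedback that is $1$-Lipschitz in space.
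\end{theorem}

\begin{proof}
\emph{The model.} Write $z=(x,y)$ and $I_k=[2-1/k,\,2-1/(k+1)]$ for $k\ge1$. Let $c(t)\ge0$ be continuous and zero outside the interiors of the $I_k$, at most $1/k$ on $I_k$, and equal to $1/k$ on the middle third of $I_k$. For $t\in I_k$ put
\[
N=8^k,\quad\ell=N^{-2/3},\quad\om=2\pi/\ell,\quad\theta(t,\mu)=c(t)\int\chi_{N^3}(z)\sin x\;\mu(dz),
\]
and let $\theta=0$ at other times. Define operators in the variable $y$ by
\begin{align*}
\Delta_\pm f&=\ell^{-2}\big(f(y\pm\ell)-f(y)\mp\ell\,\pa_yf(y)\big),\\
Qf&=\ell^{-1}(1-\cos\om y)\big(f(y+\ell/2)+f(y-\ell/2)-2f(y)\big),
\end{align*}
and set
\[
L[t,\mu]=\pa_x^2-(-\pa_y^2)^{5/8}+(2c+\theta)\Delta_++(2c-\theta)\Delta_-+cQ.
\]
Take $\UC=[-2,2]$, $h=0$, $V^T=0$, and, with the real cube root,
\[
J=\varpi(z)\big(\theta(t,\mu)\,u^{1/3}-\tfrac14u^{4/3}\big),\qquad\varpi(z)=1/\log(e+|z|^2).
\]
Let $\AC$ consist of the continuous feedbacks that are $1$-Lipschitz in $z$.

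\emph{The hypotheses.} All jump rates are nonnegative, even for measures $\mu$ of mass up to $2$. The data are affine in $\mu$, with first variational derivatives bounded in $C^2_\infty$. They are continuous at $t=2$ because $c(t)\to0$. So (A1) holds with $q=1$. The maximizer is $\hat u=\theta$, and $H=\frac34\varpi|\theta|^{4/3}$ has a bounded continuous variational derivative.

For a given flow, let $U_0$ be the propagator of $L-cQ$. It is a convolution, hence a contraction in $\B$, $C^1_\infty$ and $\D$, and $\|U_0^{t,r}\|_{\B\to C^j_\infty}\le C(r-t)^{-4j/5}$ for $j=1,2$. Direct differentiation gives
\[
\|Q\|_{C^1_\infty\to\B}\le C,\qquad\|Q\|_{\D\to\B}\le C\ell,\qquad\|Q\|_{\D\to\D}\le C/\ell.
\]
Therefore $\|U_0^{t,r}Q\|_{C^1_\infty\to C^1_\infty}\le C(r-t)^{-4/5}$ and
\[
\|U_0^{t,r}Q\|_{\D\to\D}\le C\min\big(\ell^{-1},\ell(r-t)^{-8/5}\big)\le C(r-t)^{-4/5},
\]
uniformly in $k$. So the perturbation series for
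\[
U^{t,s}=U_0^{t,s}+\int_t^sU_0^{t,r}c(r)Q\,U^{r,s}\,dr
\]
converges in $C^1_\infty$ and in $\D$, with bounds independent of the flow, and gives the smoothing estimate with $w(r)=Cr^{-4/5}$.

On $[0,T']$ with $T'<2$, the operator $cQ$ is a bounded jump generator, so $U$ is the Markov propagator generated by $L$. On the same interval, $\widehat A_t$ is a fixed L\'evy generator plus a drift and a bounded jump part, both smooth in space with bounded derivatives. So it generates a Feller evolution preserving $C^2_\infty(\R^{2N})$. The propagator $U$ and the laws $P_t$ extend to time $2$ by continuity, using \eqref{basic}. As $h=0$, we have $U_\al=U$ for every $\al$, and all the hypotheses hold.

\emph{The mean field feedback.} In any given flow, the first coordinate is a symmetric Brownian motion independent of the second. So $\theta(t,m^*_t)=0$ and $\ga=0$, and the payoff of $\ga$ in the $N$-player game is $0$.

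\emph{A correlation estimate.} Fix a large $k$ and let $(X_i,Y_i)$ be the positions of the $N=8^k$ players. Their dynamics does not depend on the controls. The $X_i$ are independent Brownian motions. Put $\Theta_t=N^{-1}\sum_i\sin X_i(t)$. Then, for $r,t\in[1,2]$ and some $c_1>0$,
\begin{equation}\label{moments}
\E\Theta_r\Theta_t\ge c_1/N,\qquad\E\Theta_t^4\le3/N^2.
\end{equation}
All coordinates are martingales with bounded first moments. By Doob's inequality, the probability that some player leaves the ball of radius $N^3$ is $O(N^{-2})$. At the cost of an error $O(N^{-2})$ in bounded expectations, we may therefore compute in the system in which $\theta=c(t)\Theta_t$ on $I_k$.

Let $[a,a']$ be the middle third of $I_k$, so that $c=1/k$ there, and let $I'$ be its second half. Let $\phi_j(t)$ be the conditional expectation of $e^{ij\om Y_1(t)}$, given all the paths $X_i$ and the positions at time $a$. We have
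\[
\Delta_\pm e^{ij\om y}=\mp\frac{ij\om}\ell e^{ij\om y},\qquad Qe^{i\om y}=\frac{2-4e^{i\om y}+2e^{2i\om y}}\ell,\qquad Qe^{2i\om y}=0.
\]
With $\kappa=4\pi c/\ell^2$ and $\la=\om^{5/4}+4c/\ell$, it follows that on $[a,a']$
\[
\dot\phi_1=-(\la+i\kappa\Theta)\phi_1+\frac{2c}\ell(1+\phi_2),\qquad\dot\phi_2=-\big((2\om)^{5/4}+2i\kappa\Theta\big)\phi_2.
\]
For $t\in I'$, the contributions of $\phi_1(a)$ and $\phi_2$ to $\phi_1(t)$ are $O(\ell^{-1}e^{-\om^{5/4}(t-a)})$, which is $O(N^{-2})$. Hence
\[
-\E[\Theta_t\sin\om Y_1(t)]=\frac{2c}\ell\int_0^{t-a}e^{-\la r}\,\E\Big[\Theta_t\sin\Big(\kappa\int_{t-r}^t\Theta_s\,ds\Big)\Big]dr+O(N^{-2}).
\]
By \eqref{moments}, H\"older's inequality and $|\sin v-v|\le|v|^3/6$, the last expectation is at least $c_1\kappa r/N-(\kappa r)^3/(2N^2)$. So the right side is at least
\[
\frac{2c\kappa}{\ell N\la^2}\Big(c_1-o(1)-\frac{3\kappa^2}{N\la^2}\Big)-O(N^{-2}).
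\]
Here $\la\asymp\ell^{-5/4}$ and $N=\ell^{-3/2}$, so $\kappa^2/(N\la^2)=O(k^{-2})$. We conclude that, for some $c_2>0$,
\begin{equation}\label{corr}
-\E[\Theta_t\sin\om Y_1(t)]\ge c_2k^{-2}N^{-2/3},\qquad t\in I'.
\end{equation}

\emph{The deviation.} Let $\psi$ be the tent function of height $1$ on $I'$, so that $\int\psi\asymp k^{-2}$, and put
\[
\al(t,z)=-\Big(N^{-1/4}\psi(t)\,\frac{\chi_{N^3}(z)}{\varpi(z)}\,\sin\om y\Big)^3.
\]
On the support of $\chi_{N^3}$ we have $1/\varpi\le Ck$. So $|\al|\le Ck^3N^{-3/4}$ and $|\nabla\al|\le Ck^3N^{-1/12}$, and $\al\in\AC$ for large $k$. By \eqref{corr}, the term $\varpi\theta\al^{1/3}$ contributes at least $c_3k^{-5}N^{-1/4-2/3}$ to the payoff, with $c_3>0$. The term $\frac14\varpi\al^{4/3}$ costs at most $Ck^3N^{-1}$. This proves the theorem.
\end{proof}

\begin{remark}
In this example $J$ is H\"older but not Lipschitz continuous in $u$, which \cite[Theorem 9.2]{KLY} allows. We do not know whether (S) can be dropped from Theorem \ref{thMain}(ii) when $h$ and $J$ are Lipschitz in $u$.
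\end{remark}

\section{Bibliographical notes}\label{secNotes}

The model, the mild form of the HJB equation and the use of Schauder's theorem for existence come from \cite{KLY}, as does the idea of following a tagged player together with the empirical measure. No result of that paper is used above. The rate $1/N$ was later obtained for controlled diffusions in \cite{KTY} and for finite state spaces in \cite{BHK}. For recent work on approximate equilibria see \cite{DT}.

The comparison of a particle system with the limiting evolution through functionals of measures goes back to Gr\"unbaum \cite{Gr} and was developed in \cite{Ko} and \cite{MMW}. Weak errors of order $1/N$ were derived from the backward equation on the space of measures in \cite{CST} and, for H\"older coefficients, in \cite{CF}. Stable noise is treated in \cite{Ca}. These works are the closest to Theorem \ref{thLLN}, and our function $W$ plays the role of their solution of the backward equation. The difference is that we need only \eqref{W1} and \eqref{W2}, and neither the derivatives of $W$ in the measure nor an equation for it. Sharp entropy estimates that build on those methods are proved in \cite{AL}, which also shows that Lipschitz dependence on the measure is not enough for the sharp rates.

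Replacing independent variables one at a time is Lindeberg's method \cite{Li}. An argument of this type is applied to the initial empirical measure in \cite{CST}. Telescoping along the nonlinear evolution, with conditionally independent particles at each step, is standard for mean field models in discrete time, see \cite{DM}. Here we combine these two devices with Proposition \ref{propW} and let the step tend to zero. We have not found this combination, or the example of Section \ref{secCounter}, in the literature.

\end{document}
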